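\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}

\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\dimrok}{\dim_{\mathrm{Rok}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{Rokhlin dimension, the Cuntz semigroup and $\Zh$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a residually finite group, or the group of reals, acts on a separable $C^*$-algebra with finite Rokhlin dimension, where the towers need not commute. We show that if some nontrivial group element acts trivially on the Cuntz semigroup, then the algebra is pure. It is $\Zh$-stable if in addition it is nuclear, or if that element acts by an approximately inner automorphism. The Rokhlin hypothesis can be weakened to the absence of invariant characters on the central sequence algebra. Examples show that triviality on the Cuntz semigroup does not give $\Zh$-stability without nuclearity, and that triviality on the Elliott invariant does not give pureness. We also prove $\Zh$-stability of crossed products by automorphisms which have finite Rokhlin dimension and are recurrent modulo inner automorphisms.
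\end{abstract}

\maketitle

Absorption of the Jiang-Su algebra $\Zh$ (\cite{JS}) and pureness, its counterpart in the Cuntz semigroup (\cite{Winter}), are two basic forms of regularity for $C^*$-algebras. The first implies the second (\cite{Rordam,Winter}). The converse fails for reduced $C^*$-algebras of nonabelian free groups (\cite{AGKP}), but the recent preprint \cite{OAI-Cu} establishes it for separable nuclear $C^*$-algebras.

Hirshberg found that the existence of a suitable group action can force regularity. By \cite[Theorem 1.5]{H}, a separable $C^*$-algebra $A$ is $\Zh$-stable whenever it carries an action $\alpha$ of a residually finite group or of $\R$ such that $\alpha$ has finite Rokhlin dimension \emph{with commuting towers} and $\alpha_g$ is \emph{approximately inner} for some nontrivial $g$. The proof places a subhomogeneous algebra without characters in the central sequence algebra $F(A)$ and appeals to \cite{DT}. Whether the towers need to commute is \cite[Question 1.7]{H}. Related results appear in \cite{AV,RZ}.

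The strongest tool now available is the character criterion, proposed by Kirchberg and R{\o}rdam (\cite{KR}) and proved in \cite{OAI-KR}: a separable unital $C^*$-algebra $A$ is $\Zh$-stable if and only if $F(A)$ has no characters. For unital algebras, this criterion and a short argument (Lemma \ref{Lemma:inner}) already remove the commuting towers. Approximate innerness is harder to dispense with. Without implementing unitaries, there is no evident way to turn Rokhlin towers into noncommuting central sequences.

Our main result, Theorem \ref{Thm:main}, weakens both hypotheses. \emph{If a group of automorphisms of a separable $C^*$-algebra $A$ acts trivially on $\Cu(A)$ and leaves no character of $F(A)$ invariant, then $A$ is pure.} If $A$ is nuclear, or if the automorphisms are approximately inner, then $A$ is $\Zh$-stable. The condition on characters is necessary for $\Zh$-stability, and it follows from finite Rokhlin dimension, with or without commuting towers (Corollary \ref{Cor:Rokhlin}). For the trivial group we recover the character criterion, which we do not use. The only unpublished result on which we rely is the theorem from \cite{OAI-Cu} mentioned above, and it serves only to pass from pureness to $\Zh$-stability in the nuclear case.

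Sections \ref{section towers} and \ref{section divisibility} contain the core of the argument, a divisibility theorem for tensor powers of an action without invariant characters. As in \cite{OAI-KR}, we construct orthogonal full elements, then a tower, and then exhaust the unit. The last step is carried out there by deforming embeddings of matrix algebras. We have no matrix units to deform, and use instead a small boundary argument in the spirit of \cite{Winter,KS}. The main theorem is deduced in Section \ref{section main}.

Section \ref{section examples} shows that two natural strengthenings are false. One cannot replace the Cuntz semigroup by the Elliott invariant, even for simple AH algebras with a unique trace, and one cannot drop nuclearity. The first construction also gives examples of the kind requested in \cite[Question 7.2]{AGP} (see \cite[Remark 2.15]{H}). In Section \ref{section crossed products} we answer \cite[Question 4.7]{H}, on $\Zh$-stability of crossed products, under a weaker hypothesis than the one proposed there.

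We use the following conventions. Ideals are closed and two-sided, and unmarked tensor products of $C^*$-algebras are maximal. We write $[a]$ for the Cuntz class of $a$, and $W(A)\subseteq\Cu(A)$ for the classes of positive matrices over $A$. We use two standard facts freely. If $a,b\geq 0$ and $\|a-b\|<\eps$, then $(a-\eps)_+\precsim b$. If $a\precsim b$ and $\eps>0$, then $(a-\eps)_+=x^*x$ for some $x$ with $xx^*\in\overline{bAb}$. A $C^*$-algebra $A$ is \emph{pure} if the following hold in $\Cu(A)$ for all $k\geq1$:
\begin{enumerate}
\item (almost unperforation) $(k+1)x\leq ky$ implies $x\leq y$;
\item (almost divisibility) if $x'\ll x$, there is $y$ with $ky\leq x$ and $x'\leq(k+1)y$.
\end{enumerate}
Every element of $\Cu(A)$ is the supremum of a $\ll$-increasing sequence in $W(A)$, so it suffices to test these conditions on elements of $W(A)$. See \cite{APT} for background.

Let $\omega$ be a free ultrafilter. For a nonzero separable $A$, Kirchberg's central sequence algebra is $F(A)=(A_\omega\cap A')/\Ann(A)$ (\cite{Kirchberg}). It is unital, and multiplication gives an $\aut(A)$-equivariant homomorphism
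\[
\rho\colon A\otimes F(A)\to A_\omega,\qquad \rho(a\otimes1)=a .
\]
Approximate innerness is understood with respect to multiplier unitaries.

Let $\alpha$ be an action of a discrete group $G$ on $A$, and let $H<G$ have finite index. Following \cite{HWZ,SWZ}, we write $\dimrok(\alpha,H)\leq d$ if there are positive contractions $f_s^{(l)}\in F(A)$, for $s\in G/H$ and $0\leq l\leq d$, with
\[
f_s^{(l)}f_{t}^{(l)}=0\quad(s\neq t),\qquad
\alpha_g(f_s^{(l)})=f_{gs}^{(l)},\qquad
\sum_{l,s}f_s^{(l)}=1 .
\]
The action has \emph{finite Rokhlin dimension} if one $d$ works for all $H$. A flow with finite Rokhlin dimension (\cite{HSWW}) admits, for every $p\in\R$, elements $x_0,\ldots,x_d\in F(A)$ with $\alpha_t(x_l)=e^{ipt}x_l$ and $\sum_l x_l^*x_l=1$. This is all we need about flows.

\section{Invariant characters and towers}
\label{section towers}

In this section and the next, $D$ is a nonzero unital $C^*$-algebra, not necessarily separable, and $\Gamma$ is a group acting on $D$ such that \emph{no character of $D$ is $\Gamma$-invariant}. The aim of this section is to construct towers in tensor powers of $D$ (Proposition \ref{Prop:towers}).

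Set $D_N=D^{\otimes N}$, with the product action of $\Gamma^N$, and $D_0=\C$. For $x\in W(D_N)$ and $y\in W(D_M)$, we denote their tensor product by $xy\in W(D_{N+M})$. This product is associative, biadditive and order preserving, but not commutative. The symbol $1$ stands for the class of the unit of the appropriate tensor power.

\begin{Def}
Let $\preceq$ be the smallest transitive relation on $W(D_N)$ which is compatible with addition, contains the usual order, and satisfies
\begin{equation}
\label{eq:move}
x\,[d]\,x'\preceq x\,[\gamma(d)]\,x'
\end{equation}
for all $1\leq i\leq N$, $x\in W(D_{i-1})$, $x'\in W(D_{N-i})$, $d\in D_+$ and $\gamma\in\Gamma$. We write $x\simeq y$ if $x\preceq y\preceq x$.
\end{Def}

This relation is preserved by products on either side, and is the usual order if $\Gamma$ is trivial. Call $d\in D_N$ \emph{elementary} if $d=d_1\otimes\cdots\otimes d_N$ with all $d_i\in D_+$. For such $d$ we have $[d]\simeq[\gamma(d)]$ for all $\gamma\in\Gamma^N$. We do not allow ourselves to translate arbitrary elements. The reason is that an automorphism which is trivial on $W(A)$ need not induce the identity on $W(A\otimes D)$.

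A positive element $b\in D_N$ is \emph{$\Gamma$-full} if it lies in no proper $\Gamma^N$-invariant ideal. Equivalently, $1$ is a finite sum of elements $x^*\gamma(b)x$ with $x\in D_N$ and $\gamma\in\Gamma^N$. Thus $\Gamma$-fullness passes to tensor products and to sufficiently close positive elements.

We begin with a standard fact.

\begin{Lemma}
\label{Lemma:product-state}
Every proper ideal $I$ of $D_N$ is annihilated by a product $\phi_1\otimes\cdots\otimes\phi_N$ of pure states.
\end{Lemma}
\begin{proof}
We use induction, the case $N=1$ being clear. Let $\pi$ be an irreducible representation of $D\otimes D_{N-1}$ which vanishes on $I$, and let $B_1,B_2$ be the images of the two tensor factors. Since $B_1''$ is a factor commuting with $B_2$, multiplication is injective on the algebraic tensor product of $B_1$ and $B_2$. By minimality of the spatial norm, $\pi(D_N)$ maps canonically onto $B_1\otimes_{\min}B_2$. Now take a pure state of $B_1$, and a product of pure states on $D_{N-1}$ which factors through $B_2$.
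\end{proof}

For trivial $\Gamma$, the next lemma is proved in \cite{OAI-KR} by a different method.

\begin{Lemma}
\label{Lemma:splitting}
For every $k$, some $D_N$ contains $k$ pairwise orthogonal $\Gamma$-full positive elements.
\end{Lemma}
\begin{proof}
We claim that there are self-adjoint contractions $v_1,\ldots,v_m\in D$ and $\delta>0$ such that for every proper invariant ideal $J$ of $D$, the spectrum of some $v_j+J$ has diameter at least $\delta$. Suppose not. Then for every finite set $F$ of self-adjoint contractions and every $\delta>0$, there are a proper invariant ideal $J$ and a state $\psi$ vanishing on $J$ such that $\|v-\psi(v)1+J\|<\delta$ for $v\in F$. Hence
\[
|\psi(vx)-\psi(v)\psi(x)|\leq\delta\|x\|,\qquad|\psi(\gamma(v))-\psi(v)|<\delta
\]
for $v\in F$, $x\in D$ and $\gamma\in\Gamma$. A weak$^*$ cluster point of these states is an invariant character, a contradiction.

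Put $\ell=(\delta/2m)^2$, and choose $N$ with $2m/\sqrt N<\ell/(2k)$. Let $\bar v_j\in D_N$ be the average of the $N$ copies of $v_j$ in the different tensor factors, and set
\[
q=\bar v_1^2+\cdots+\bar v_m^2 .
\]
For $s=1,\ldots,k$, let $f_s\colon\R\to[0,1]$ be continuous and nonzero exactly on $\ell\Z+((s-1)\ell/k,\,s\ell/k)$. The elements $f_s(q)$ are pairwise orthogonal. Fix $s$ and a proper $\Gamma^N$-invariant ideal $I$. We show that $f_s(q)\notin I$.

Choose $\phi=\phi_1\otimes\cdots\otimes\phi_N$ as in Lemma \ref{Lemma:product-state}, and put $\sigma_i=\bigoplus_{\gamma\in\Gamma}\pi_{\phi_i}\circ\gamma$. The representation $\sigma_1\otimes\cdots\otimes\sigma_N$ is the sum of the $\Gamma^N$-translates of $\pi_\phi$, so it vanishes on $I$. Hence so does $\psi_1\otimes\cdots\otimes\psi_N$, whenever each $\psi_i$ is a state which factors through $\sigma_i(D)$. Let $K_i\subseteq[-1,1]^m$ be the convex set of vectors $(\psi_i(v_1),\ldots,\psi_i(v_m))$ given by such states, and let $K=N^{-1}(K_1+\cdots+K_N)$.

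Since $\ker\sigma_i$ is proper and invariant, some coordinate varies by at least $\delta$ on $K_i$. The same coordinate does so for at least $N/m$ values of $i$. Thus $K$ contains a segment of length $\delta/m$. By the parallelogram law, the values of $|x|^2$ on this segment fill a closed interval of length at least $\ell$. Pick $x\in K$ with $|x|^2\in\ell\Z+(s-\frac12)\ell/k$, and let $\xi$ be the GNS vector of a corresponding state $\psi_1\otimes\cdots\otimes\psi_N$. Then
\[
\|(\bar v_j-x_j)\xi\|^2=\frac1{N^2}\sum_{i=1}^N\bigl(\psi_i(v_j^2)-\psi_i(v_j)^2\bigr)\leq\frac1N ,
\]
so $\|(q-|x|^2)\xi\|\leq2m/\sqrt N$. The spectrum of $q+I$ therefore has a point at distance less than $\ell/(2k)$ from $|x|^2$, and $f_s$ is nonzero there.
\end{proof}

The following variant of Kirchberg's slice lemma shows that fullness is witnessed by elementary tensors.

\begin{Lemma}
\label{Lemma:slices}
Let $b_1,\ldots,b_k\in D_N$ be $\Gamma$-full. There are elementary $d_1,\ldots,d_m\in D_N$ and elements $v_1,\ldots,v_m\in D_N$ such that $\sum_jv_j^*d_jv_j=1$, and such that for all $j$ and $s$, some $\Gamma^N$-translate of $d_j$ is Cuntz subequivalent to $b_s$. In particular, $1\preceq m[b_s]$.
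\end{Lemma}
\begin{proof}
Let $\phi=\phi_1\otimes\cdots\otimes\phi_N$ be a product of pure states. For each $s$, there is $g_s=x_s^*\gamma_s(b_s)x_s$ with $\phi(g_s)>0$. By \cite[Proposition 2.2]{AAP}, for each $i$ there is a net of positive contractions $e_i\in D$ with $\phi_i(e_i)=1$ and $\|e_ixe_i-\phi_i(x)e_i^2\|\to0$ for all $x\in D$. Approximating the $g_s$ by algebraic tensors, we can choose $e=e_1\otimes\cdots\otimes e_N$ so that $\|eg_se-\phi(g_s)e^2\|<\phi(g_s)/2$ for all $s$. Let $\theta\in(0,1)$ satisfy $\theta^{2N}=1/2$, and put $d=\bigotimes_i(e_i-\theta)_+$. Then $\phi(d)>0$, and
\[
d\precsim(e^2-1/2)_+\precsim g_s\precsim\gamma_s(b_s)\qquad(s=1,\ldots,k).
\]
By Lemma \ref{Lemma:product-state}, the elements $d$ obtained as $\phi$ varies generate $D_N$ as an ideal. Finitely many of them, with repetitions, give the required sum.
\end{proof}

For $a,b\in D_N$ and $S\subseteq\{1,\ldots,n\}$, let $(b,a)_S\in D_{Nn}$ be the tensor with $b$ in the places belonging to $S$ and $a$ in the others. Below, $S$ always ranges over the \emph{two-element} subsets. The use of orthogonal tensor labels to combine finitely many comparisons goes back to \cite[Proposition 6.1]{KR}.

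\begin{Lemma}
\label{Lemma:pairs}
Let $d_1,\ldots,d_m$ be as in Lemma \ref{Lemma:slices}. There are $n\geq2$ and indices $c(S)\in\{1,\ldots,m\}$ such that for every positive $a\in D_N$,
\[
[a]^n\leq\sum_S\bigl[(d_{c(S)},a)_S\bigr].
\]
\end{Lemma}
\begin{proof}
Let $n=mp$, and choose the $c(S)$ independently and uniformly at random. A given tuple $(j_1,\ldots,j_n)\in\{1,\ldots,m\}^n$ is constant on some set of $p$ places. So the probability that there is no $S=\{i,i'\}$ with $j_i=j_{i'}=c(S)$ is at most $(1-1/m)^{p(p-1)/2}$. For large $p$ this is less than $m^{-n}$. We can thus fix $c$ so that every tuple admits such an $S$. With $e_j=v_j^*d_jv_j$, we get
\[
1=\sum_{j_1,\ldots,j_n}e_{j_1}\otimes\cdots\otimes e_{j_n}\leq\sum_S(e_{c(S)},1)_S .
\]
Multiply on both sides by $(a^{1/2})^{\otimes n}$, and use $a^{1/2}e_ja^{1/2}\precsim d_j$.
\end{proof}

\begin{Cor}
\label{Cor:remainder}
Let $a,b\in D_N$ be orthogonal positive elements, with $b$ $\Gamma$-full. For some $n$, the element $b'=\sum_S(b,a)_S\in D_{Nn}$ satisfies $[a]^n\preceq[b']$. In particular, $2[a]^n\preceq1$.
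\end{Cor}
\begin{proof}
Lemmas \ref{Lemma:slices} and \ref{Lemma:pairs} give $[a]^n\preceq\sum_S[(b,a)_S]$. The elements $(b,a)_S$ are orthogonal to one another and to $a^{\otimes n}$.
\end{proof}

\begin{Prop}
\label{Prop:towers}
For every $k$, some tensor power of $D$ contains pairwise orthogonal positive contractions $h_1,\ldots,h_k$ such that $(h_1-1/2)_+$ is $\Gamma$-full and
\[
[(h_s-t)_+]\simeq[(h_1-t)_+]\qquad(1\leq s\leq k,\ 0\leq t<1).
\]
\end{Prop}
We call such a family a \emph{$k$-tower}.
\begin{proof}
Choose pairwise orthogonal $\Gamma$-full elements $a,b_1,\ldots,b_k\in D_N$, and apply Lemmas \ref{Lemma:slices} and \ref{Lemma:pairs} to $b_1,\ldots,b_k$. Let $d_{S,s}\precsim b_s$ be a translate of $d_{c(S)}$. The element $(d_{S,s},a)_S$ is a product of commuting positive elements, namely the $2N$ factors of the two copies of $d_{S,s}$ and the $n-2$ copies of $a$. Let $p_{S,s}$ be their minimum, taken in the commutative algebra they generate. Then $(p_{S,s}-t)_+$ is Cuntz equivalent to the tensor obtained by cutting down each of these factors by $t$. By \eqref{eq:move},
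\[
[(p_{S,s}-t)_+]\simeq[(p_{S,1}-t)_+]\qquad(t\geq0).
\]
By Lemma \ref{Lemma:pairs}, the invariant ideal generated by $\sum_Sp_{S,1}$ contains the $\Gamma$-full element $a^{\otimes n}$. Hence $\sum_S(p_{S,1}-2\eps)_+$ is $\Gamma$-full for some $\eps>0$.

Choose $x_{S,s}$ such that $x_{S,s}^*x_{S,s}=(p_{S,s}-\eps)_+$ and $x_{S,s}x_{S,s}^*$ lies in the hereditary subalgebra generated by $(b_s,a)_S$. These subalgebras are orthogonal for distinct pairs $(S,s)$. Put
\[
h_s=\min\Bigl\{1,\ \frac1{2\eps}\sum_Sx_{S,s}x_{S,s}^*\Bigr\}.
\]
For $0\leq t<1$ we have $[(h_s-t)_+]=\sum_S[(p_{S,s}-\eps-2\eps t)_+]$, which gives both assertions.
\end{proof}

\section{Small boundaries and divisibility}
\label{section divisibility}

We now show that the unit is almost divisible with respect to $\preceq$ (Theorem \ref{Thm:divisibility}). The errors which arise will be sums of polynomially many exponentially small terms. The first lemma absorbs errors of this kind.

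\begin{Lemma}
\label{Lemma:polynomial}
There is a positive integer $\kappa$ with the following property. If $P\geq1$ is an integer and $x,y\in W(D_N)$ satisfy $(2P)^\kappa x\preceq Py$, then $x1\preceq y1$, where the number of added tensor factors depends only on $P$.
\end{Lemma}
\begin{proof}
Let $z=[h_1]$ for a $2$-tower $h_1,h_2$. By Lemma \ref{Lemma:slices}, we have $2z\preceq1\preceq2^\kappa z$ for some $\kappa$. If $P\leq2^j\leq2P$, then $x1\preceq2^{\kappa j}xz^j\preceq Pyz^j\preceq y1$.
\end{proof}

Suppose that a unital homomorphism $C(X)\to D_N$ has been fixed, with $X$ compact and metrizable. For $U\subseteq X$ open, we write $\cl U$ for the class of the image of a nonnegative function which is nonzero exactly on $U$. This is monotone and subadditive in $U$, and additive on disjoint unions.

\begin{Lemma}
\label{Lemma:partition}
For every integer $Q\geq1$, there are $N$ and $u_0,u_1,\ldots,u_M\in W(D_N)$ such that $u=u_1+\cdots+u_M$ satisfies
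\[
u\leq1\leq u+u_0,\qquad Qu_\lambda\preceq u\quad(\lambda=0,1,\ldots,M).
\]
\end{Lemma}
\begin{proof}
Fix a $2$-tower $h_1,h_2$, and put $T=h_1-h_2$. Apply Corollary \ref{Cor:remainder} to $a=(1/2-|T|)_+$ and $b=(T-1/2)_+$, obtaining an exponent $n_0$ and an element $b'$. Let $p$ be a large integer, to be specified at the end. Set $n=n_0p^2$ and $X=[-1,1]^n$. Functional calculus in $n$ tensor copies of $T$ maps $C(X)$ to a tensor power of $D$.

Let $g\colon[-1,1]\to[0,1]$ be continuous, equal to $0$ on $[-1,0]$ and to $1$ on $[1/4,1]$. Define
\[
q\colon X\to[0,2^n],\qquad q(x)=\sum_{i=1}^n2^{i-1}g(x_i).
\]
Fix an irrational $\beta\in(0,1)$ and $M$ with $M\beta>2^n$. For $1\leq\lambda\leq M$, let $O_\lambda=((\lambda-1)\beta,\lambda\beta)$. Let $O_0$ be an open neighborhood of $\{0,\beta,\ldots,M\beta\}$. If $O_0$ is small enough, there is $\eta>0$ such that the difference of two points in the same set $O_\lambda$, $0\leq\lambda\leq M$, is never within $\eta$ of a nonzero integer. The sets $E_\lambda=q^{-1}(O_\lambda)$ cover $X$, and $E_1,\ldots,E_M$ are disjoint. Thus $v=\cl{E_1}+\cdots+\cl{E_M}$ satisfies $v\leq1\leq v+\cl{E_0}$.

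To estimate $\cl{E_\lambda}$, we use products of intervals, as these can be moved by \eqref{eq:move}. Choose pairwise disjoint finite sets $Z_0,\ldots,Z_n\subset(-1/2,1/2)$, each symmetric about $0$ and with maximum greater than $1/4$. A \emph{$c$-cell} is a product of $n$ components of $[-1,1]\setminus Z_c$. The two components containing $\pm1$ are called \emph{outer}. Since $g$ is constant on each of these, we can take the sets $Z_c$ so fine that $q$ varies by less than $\eta$ on every cell. Let $Y_c$ be the union of the $c$-cells with at least $p$ outer factors, and put $Y=Y_0\cup\cdots\cup Y_n$.

Group the $c$-cells in $Y_c$ into families, two cells being in the same family if they differ only by reflecting outer factors. Each family has at least $2^p$ members, and their classes are $\simeq$-equivalent by the tower property. The reflection carrying a cell to another member of its family changes $q$ by a constant nonzero integer. By the choice of $\eta$, at most one member of each family meets a given $E_\lambda$. In particular, all members but at most one lie in $E_1\cup\cdots\cup E_M$. Summing over the families, we get
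\begin{equation}
\label{eq:cells}
2^p\cl{E_\lambda\cap Y_c}\preceq\cl{Y_c}\leq1,\qquad\cl{Y_c}\preceq2v .
\end{equation}

Each of the $n$ coordinates of a point lies in at most one $Z_c$, so the point lies in a $c$-cell for some $c$. Hence $Y$ contains every point with at least $p$ coordinates of modulus at least $1/2$. Divide the coordinates into $p$ consecutive rows of length $n_0p$. Let $R_i$ be the set of points whose coordinates in the $i$-th row all lie in $(-1/2,1/2)$. Then $X=Y\cup R_1\cup\cdots\cup R_p$, and $\cl{R_i}=1[a]^{n_0p}1$. The element $b'$ is given by a function of $n_0$ coordinates which vanishes unless one of them exceeds $1/2$. Corollary \ref{Cor:remainder} therefore gives
\begin{equation}
\label{eq:rows}
2^p\cl{R_i}\preceq1,\qquad\cl{R_i}\preceq1[b']^p1\leq\cl Y .
\end{equation}
From \eqref{eq:cells} and \eqref{eq:rows} we obtain
\[
2^p\cl{E_\lambda}\preceq(n+1+p)1,\qquad1\preceq(p+1)\cl Y\preceq2(p+1)(n+1)v .
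\]
So $2^p\cl{E_\lambda}\preceq Pv$, where $P=2(n+1+p)(p+1)(n+1)$ is a polynomial in $p$. Choose $p$ with $2^p\geq Q(2P)^\kappa$. By Lemma \ref{Lemma:polynomial}, the classes $u_\lambda=\cl{E_\lambda}1$ are as required.
\end{proof}

\begin{Thm}
\label{Thm:divisibility}
Let a group $\Gamma$ act on a nonzero unital $C^*$-algebra $D$ without invariant characters. For every $k\geq1$, there are $N$ and $y\in W(D_N)$ such that
\[
ky\preceq1\preceq(k+1)y .
\]
\end{Thm}
\begin{proof}
Fix a $k$-tower $h_1,\ldots,h_k$. For open $U\subseteq[0,1]$, define $\cl U$ by functional calculus in $h_1+\cdots+h_k$. Put $z=[(h_1-1/2)_+]$ and $r=\cl{[0,1/2)}$. By Lemma \ref{Lemma:slices} and Corollary \ref{Cor:remainder}, there are $m$ and $n_0$ with $1\preceq mz$ and $2r^{n_0}\preceq1$. Choose $p$ so large that $n=n_0p$ satisfies
\begin{equation}
\label{eq:choice-p}
2^p\geq\bigl(4m(n+2)\bigr)^\kappa .
\end{equation}
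Let $u_0,\ldots,u_M$ and $u$ be given by Lemma \ref{Lemma:partition} for $Q=2^p$. Note that $1\preceq2u$.

We cut the tower at a different level over each $u_\lambda$. Choose pairwise disjoint open intervals $I_1,\ldots,I_M\subset(0,1/2)$ and points $t_\lambda\in I_\lambda$. Set
\[
x_\lambda=[(h_1-t_\lambda)_+],\qquad r_\lambda=\cl{[0,t_\lambda)},\qquad w_\lambda=\cl{I_\lambda}.
\]
Then $z\leq x_\lambda$, $r_\lambda\leq r$ and $\sum_\lambda w_\lambda\leq1$. Since $kx_\lambda\simeq\cl{(t_\lambda,1]}$, we also have
\[
kx_\lambda+r_\lambda\preceq1\preceq kx_\lambda+r_\lambda+w_\lambda .
\]
Apply these inequalities in $n$ successive tensor copies, each time to the term containing only factors $r_\lambda$ so far. For $y_\lambda=\sum_{i=1}^nr_\lambda^{i-1}x_\lambda1^{n-i}$, this gives
\[
ky_\lambda\preceq1^n\preceq ky_\lambda+r^n+\sum_{i=1}^n1^{i-1}w_\lambda1^{n-i}.
\]
Now put $y=\sum_{\lambda=1}^My_\lambda u_\lambda$. Multiplying by $u_\lambda$ and summing, we get $ky\preceq1\preceq ky+e$, where
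\[
e=r^n1+1^nu_0+\sum_{i=1}^n\Bigl(\sum_{\lambda=1}^M1^{i-1}w_\lambda1^{n-i}u_\lambda\Bigr).
\]
Each of these $n+2$ summands, multiplied by $2^p$, is $\preceq1$. Indeed, $2^pr^n\preceq1$, $2^pu_\lambda\preceq1$ and $\sum_\lambda w_\lambda\leq1$. On the other hand, $y\geq z1^{n-1}u$, so $1\preceq2my$. Thus $2^pe\preceq2m(n+2)y$. By \eqref{eq:choice-p} and Lemma \ref{Lemma:polynomial}, we have $e1\preceq y1$, so $y1$ satisfies the conclusion.
\end{proof}

\section{Rokhlin dimension and the Cuntz semigroup}
\label{section main}

In this section we apply Theorem \ref{Thm:divisibility} to $F(A)$. We need three lemmas. The first rests on the device of comparing two implementing unitaries, which is used in the proof of \cite[Theorem 1.5]{H}.

\begin{Lemma}
\label{Lemma:inner}
An approximately inner automorphism $\gamma$ of a separable $C^*$-algebra $A$ fixes every character of $F(A)$.
\end{Lemma}
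\begin{proof}
Choose unitaries $u_j\in M(A)$ with $\mathrm{Ad}(u_j)\to\gamma$, and a strictly positive $e\in A$. Let $x=(x_n)\in A_\omega\cap A'$ be self-adjoint, and put $y_n=\gamma(x_n)$. Choose $j(n)\geq n$ with $\|u_{j(n)}x_nu_{j(n)}^*-y_n\|<1/n$. For fixed $i$, the element $\gamma(x)$ commutes with $u_ie$ and with $e$, so
\[
\lim_{n\to\omega}\|(u_i^*y_nu_i-y_n)e\|=0 .
\]
This remains true with $i=i(n)$, if $i(n)\to\infty$ sufficiently slowly along $\omega$. The unitary $w=(u_{i(n)}^*u_{j(n)})\in M(A)_\omega$ commutes with $A$, and $wxw^*-\gamma(x)\in\Ann(A)$. As a multiplier of $A_\omega\cap A'$, it induces a unitary in the unital algebra $F(A)$. So the images of $x$ and $\gamma(x)$ in $F(A)$ are unitarily equivalent, and every character agrees on them.
\end{proof}

\begin{Lemma}
\label{Lemma:ultrapower}
If an automorphism $\gamma$ of a $C^*$-algebra $B$ acts trivially on $W(B)$, then it acts trivially on $W(B_\omega)$.
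\end{Lemma}
\begin{proof}
Let $a=(a_n)$ be a positive matrix over $B_\omega$, with $a_n\geq0$, and let $\eps>0$. Choose $v_n$ with $\|v_n^*(a_n-\eps)_+v_n-\gamma((a_n-\eps)_+)\|\to0$. The sequence $w_n=(a_n-\eps)_+^{1/2}v_n$ is bounded. With $f(t)=\min\{1,t/\eps\}$, its class $w$ satisfies $w^*f(a)w=(\gamma(a)-\eps)_+$. Hence $\gamma(a)\precsim a$. The same argument applies to $\gamma^{-1}$.
\end{proof}

The third lemma is known (see \cite[Section 7.3]{APT}). We include the short proof.

\begin{Lemma}
\label{Lemma:full-divisibility}
If $A$ is pure, $x\in\Cu(A)$ and $k\geq1$, then $ky\leq x\leq(k+1)y$ for some $y\in\Cu(A)$.
\end{Lemma}
\begin{proof}
Write $x=\sup x_n$ with $x_n\ll x_{n+1}$. Choose positive integers $p_n,q_n$ with
\[
\frac1{k+1}<\frac{p_n}{q_n+1}<\frac{p_n}{q_n}<\frac{p_{n+1}}{q_{n+1}+1}<\frac1k ,
\]
and $z_n$ with $q_nz_n\leq x_{n+1}$ and $x_n\leq(q_n+1)z_n$. Then $y_n=p_nz_n$ satisfies $ky_n\leq x$ and $x_n\leq(k+1)y_n$. Moreover $q_np_{n+1}y_n\leq(q_{n+1}+1)p_ny_{n+1}$, so $y_n\leq y_{n+1}$ by almost unperforation. Take $y=\sup y_n$.
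\end{proof}

\begin{Thm}
\label{Thm:main}
Let $A$ be a nonzero separable $C^*$-algebra. Let $\Gamma\subseteq\aut(A)$ be a group such that no character of $F(A)$ is $\Gamma$-invariant.
\begin{enumerate}
\item If $\Gamma$ acts trivially on $\Cu(A)$, then $A$ is pure.
\item If $\Gamma$ acts trivially on $\Cu(A)$ and $A$ is nuclear, then $A\cong A\otimes\Zh$.
\item If $\Gamma$ consists of approximately inner automorphisms, then $A\cong A\otimes\Zh$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) Put $D=F(A)$, $A^{(0)}=A$ and $A^{(i)}=(A^{(i-1)})_\omega$. We regard $A$ as the subalgebra of constants in each $A^{(i)}$. By Lemma \ref{Lemma:ultrapower}, $\Gamma$ acts trivially on every $W(A^{(i)})$. Define equivariant homomorphisms $\rho_i\colon A^{(i-1)}\otimes D\to A^{(i)}$ by $\rho_1=\rho$ and
\[
\rho_{i+1}\bigl((a_n)_n\otimes d\bigr)=\bigl(\rho_i(a_n\otimes d)\bigr)_n .
\]
Define $\pi_i\colon A\otimes D_i\to A^{(i)}$ by $\pi_0=\mathrm{id}_A$ and $\pi_i=\rho_i\circ(\pi_{i-1}\otimes\mathrm{id}_D)$. For $[a]\in W(A)$ and $[b]\in W(D_N)$, put
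\[
[a]\cdot[b]=[\pi_N(a\otimes b)]\in W(A^{(N)}).
\]
This pairing is biadditive and order preserving, and $[a]\cdot1=[a]$.

We claim that $x\preceq y$ implies $[a]\cdot x\leq[a]\cdot y$. It is enough to consider the relations \eqref{eq:move}. Since $\pi_N$ factors through $\pi_i\otimes\mathrm{id}_{D_{N-i}}$, we need only show that $[a]\cdot(x[d])=[a]\cdot(x[\gamma(d)])$ in $W(A^{(i)})$. Let $c$ represent $[a]\cdot x\in W(A^{(i-1)})$. Using triviality of $\gamma$ first on $W(A^{(i)})$ and then on $W(A^{(i-1)})$, we have
\[
[\rho_i(c\otimes d)]=[\rho_i(\gamma(c)\otimes\gamma(d))]=[\rho_i(c\otimes\gamma(d))].
\]
This proves the claim.

Fix $k$, and let $y\in W(D_N)$ be as in Theorem \ref{Thm:divisibility}. If $(k+1)[a]\leq k[b]$ in $W(A)$, then in $W(A^{(N)})$ we have
\[
[a]\leq(k+1)[a]\cdot y\leq k[b]\cdot y\leq[b].
\]
Thus for every $\eps>0$, the inequality $\|w^*bw-a\|<\eps$ has a solution over $A^{(N)}$. Passing $N$ times to a suitable term of a representing sequence gives a solution over $A$. So $\Cu(A)$ is almost unperforated.

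Next, let $[a]\in W(A)$ and let $e$ represent $[a]\cdot y$, so that $k[e]\leq[a]\leq(k+1)[e]$. Given $\eps>0$, there are $\delta>0$ and matrices $v,w$ over $A^{(N)}$ with
\[
\|v^*((e-\delta)_+\otimes1_{M_{k+1}})v-a\|<\eps,\qquad\|w^*aw-e\otimes1_{M_k}\|<\delta .
\]
As before, the same inequalities hold for some matrices $e'\geq0$, $v'$ and $w'$ over $A$. Then $z=[(e'-\delta)_+]$ satisfies $kz\leq[a]$ and $[(a-\eps)_+]\leq(k+1)z$. So $\Cu(A)$ is almost divisible.

(2) The absorption theorem of \cite{OAI-Cu} states that a separable nuclear $C^*$-algebra $A$ is $\Zh$-stable if $\Cu(A)$ is almost unperforated and satisfies the conclusion of Lemma \ref{Lemma:full-divisibility}. Thus (2) follows from (1).

(3) By Lemma \ref{Lemma:inner}, $F(A)$ has no characters. It therefore contains a separable unital subalgebra $D$ without characters (\cite[Lemma 3.5]{KR}). Given $k$, Theorem \ref{Thm:divisibility} for the trivial group provides $y\in W(D_N)$ with $ky\leq1\leq(k+1)y$. By \cite[Corollary 1.13]{Kirchberg}, the inclusion of any separable unital subalgebra $C\subseteq F(A)$ extends to a unital homomorphism $C\otimes D_N\to F(A)$. Any given elements of $W(F(A))$, and any given inequality between them, come from such a $C$. Multiplying by $y$ as in (1) shows that $F(A)$ is pure. For separable $A$, this is equivalent to $\Zh$-stability of $A$ by \cite[Theorem 3.6]{PTV}.
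\end{proof}

\begin{Cor}
\label{Cor:Rokhlin}
Let $G$ be residually finite or $G=\R$, and let $\alpha$ be an action of $G$ with finite Rokhlin dimension on a separable $C^*$-algebra $A$. Let $g\in G$ be nontrivial. If $\alpha_g$ acts trivially on $\Cu(A)$, then $A$ is pure, and it is $\Zh$-stable if it is nuclear. If $\alpha_g$ is approximately inner, then $A$ is $\Zh$-stable.

The same holds for any discrete group $G$, assuming only that $\dimrok(\alpha,H)<\infty$ for one normal subgroup $H$ of finite index with $g\notin H$.
\end{Cor}
\begin{proof}
Suppose that $\chi$ is an $\alpha_g$-invariant character of $F(A)$. In the discrete case, take $H$ as in the last sentence. Then $gs\neq s$ for all $s\in G/H$, so $\chi(f_s^{(l)})^2=\chi(f_s^{(l)}f_{gs}^{(l)})=0$ for all $s$ and $l$. For a flow, choose $p$ with $e^{ipg}\neq1$; then $\chi(x_l)=0$ for all $l$. In both cases $\chi(1)=0$, which is absurd. Apply Theorem \ref{Thm:main} to the group generated by $\alpha_g$.
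\end{proof}

\begin{Cor}
For a nonzero separable nuclear $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is $\Zh$-stable.
\item Some approximately inner automorphism of $A$ has finite Rokhlin dimension.
\item Some automorphism acting trivially on $\Cu(A)$ has finite Rokhlin dimension.
\item No character of $F(A)$ is fixed by all automorphisms acting trivially on $\Cu(A)$.
\end{enumerate}
The first two conditions are equivalent without nuclearity.
\end{Cor}
\begin{proof}
The algebra $\Zh$ has an automorphism $\beta$ with finite Rokhlin dimension (\cite[Section 3]{HWZ}), and all of its automorphisms are approximately inner (\cite{JS}). Using $\mathrm{id}_A\otimes\beta$, we see that (1) implies (2). Clearly (2) implies (3), and (3) implies (4) by the preceding proof. The rest is contained in Theorem \ref{Thm:main} and Corollary \ref{Cor:Rokhlin}.
\end{proof}

\section{The Elliott invariant and nuclearity}
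\label{section examples}

We give two constructions which mark the limits of Corollary \ref{Cor:Rokhlin}. An action of a compact group $G$ has the \emph{Rokhlin property} if there is a unital equivariant homomorphism $C(G)\to F(A)$. For $G=\T$, the restriction of such an action to any cyclic subgroup has finite Rokhlin dimension with commuting towers, because the corresponding rotation of the circle does. This is clear for finite subgroups; for irrational rotations see \cite[Section 6]{HWZ}.

The first construction is an equivariant version of Villadsen's (\cite{Villadsen}).

\begin{Prop}
\label{Prop:Villadsen}
Let $G$ be a finite group or $\T$. There is a simple unital AH algebra $A$ with a unique tracial state which is not pure, and which carries an action $\alpha$ of $G$ with the Rokhlin property. For $G=\T$, every $\alpha_g$ acts trivially on the Elliott invariant.
\end{Prop}
\begin{proof}
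We identify vector bundles with projections. Let $X_1=\C P^2$, with tautological line bundle $\xi_1$. Let $e$ be the trivial line bundle, $f=\xi_1\oplus\xi_1$ and $p_1=e\oplus f$. Let $G_n=G$ if $G$ is finite, and let $G_n$ be the group of $n$-th roots of unity otherwise.

Suppose that $X_n$ and a projection $p_n$ of rank $r_n$ over it are given. Set $A_n=C(G,p_nC(X_n,\mathcal K)p_n)$. Choose a finite set $F_n\subset X_n$ with at least $n$ points, whose projection to $X_j$ is $1/n$-dense for all $j\leq n$. Put $m_n=|G_n||F_n|$ and $X_{n+1}=X_n\times\C P^{m_nr_n}$. Let $\xi_{n+1}$ be the tautological line bundle on the new factor. Define
\[
\varphi_n(a)(g,x,x')=a(g,x)\oplus\bigoplus_{h\in G_n,\ y\in F_n}a(gh,y)\otimes\xi_{n+1}(x'),
\]
and $p_{n+1}=\varphi_n(p_n)$. Left translation induces an action $\alpha$ on $A=\varinjlim(A_n,\varphi_n)$. The central copies of $C(G)$ in the algebras $A_n$ show that $\alpha$ has the Rokhlin property.

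A nonzero $a\in A_j$ is nonzero throughout some nonempty open set $U\times V\subseteq G\times X_j$. For large $n$, every coset $gG_n$ meets $U$ and the projection of $F_n$ meets $V$. The image of $a$ in $A_{n+1}$ then vanishes nowhere, so it is full. Hence $A$ is simple.

For $a\in A_j$, let $t_n(g,x)$ be the normalized fiberwise trace of its image in $A_n$. Then
\[
t_{n+1}(g,x,x')=\frac1{m_n+1}\Bigl(t_n(g,x)+\sum_{h\in G_n,\ y\in F_n}t_n(gh,y)\Bigr).
\]
These functions are bounded by $\|a\|$, and are equicontinuous in $g$, uniformly in $n$ and $x$. The sum depends only on the coset $gG_n$, and $m_n\to\infty$. Therefore the oscillation of $t_n$ tends to zero, and $A$ has a unique tracial state.

The image of $e$ in $A_n$ contains a trivial line bundle. The image of $f$ has the form $2\xi_1\oplus s_2\xi_2\oplus\cdots\oplus s_n\xi_n$ with $s_{j+1}\leq m_jr_j$. Its Euler class is nonzero by the K\"unneth formula, so it contains no trivial line bundle. Thus $[e]\not\leq[f]$ in $\Cu(A)$. However, a bundle of rank $6$ over $\C P^2$ contains a trivial bundle of rank $4$, so $4[e]\leq3[f]$. Hence $A$ is not pure.

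Finally, if $G=\T$, each $\alpha_g$ is homotopic to the identity and fixes the unique trace.
\end{proof}

The projections $e$ and $f$ have traces $1/3$ and $2/3$, so the radius of comparison of $A$ is at least $1/3$. For finite $G$ we thus have a Rokhlin action, trivial on traces, on a simple nuclear algebra with positive radius of comparison.

The second construction uses a group of Dixmier and Lance, as does \cite[Example 4.3]{H}.

\begin{Prop}
There is a simple separable unital $C^*$-algebra $A$ which is not $\Zh$-stable, with a circle action which has the Rokhlin property and is trivial on $\Cu(A)$.
\end{Prop}
\begin{proof}
Let $K$ be the group with generators $g_1,g_2,\ldots$ and $h_1,h_2,\ldots$, subject to $[h_i,h_j]=1$ for all $i,j$ and $[g_i,h_j]=1$ for $i\leq j$. The factor $L(K)$ is not McDuff (\cite{DL}), so $A=C^*_r(K)$ is not $\Zh$-stable. Let $\alpha$ be the circle action dual to the homomorphism $K\to\Z$ given by $g_i\mapsto0$ and $h_j\mapsto1$. The unitaries $u_{h_j}$ form a central sequence and satisfy $\alpha_\zeta(u_{h_j})=\zeta u_{h_j}$. So $\alpha$ has the Rokhlin property.

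The subgroup $K_n=\langle g_1,\ldots,g_{n+1},h_1,\ldots,h_n\rangle$ is a right-angled Artin group, so it is torsion free and has rapid decay (\cite{CHR}). It is the free product of an infinite group with $\langle g_{n+1}\rangle$, and hence is acylindrically hyperbolic. By \cite{AGKP,Robert}, the reduced $C^*$-algebra of a finitely generated group with these properties is simple and has strict comparison with respect to its canonical trace $\tau$. In particular, $A=\varinjlim C^*_r(K_n)$ is simple.

Let $a$ be a positive matrix over $C^*_r(K_n)$. If $0$ is not an accumulation point of its spectrum, then $[a]$ is the class of a projection, and is fixed by $\alpha_\zeta$ by homotopy. Otherwise, faithfulness of $\tau$ gives $d_\tau((a-\eps)_+)<d_\tau(a)=d_\tau(\alpha_\zeta(a))$ for all $\eps>0$. Hence $a\precsim\alpha_\zeta(a)$, and by symmetry the two are equivalent. Since $\Cu$ preserves inductive limits, $\alpha_\zeta$ is trivial on $\Cu(A)$.
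\end{proof}

\section{Recurrent automorphisms and crossed products}
\label{section crossed products}

We finish with a condition under which the crossed product is $\Zh$-stable, although $A$ need not be.

\begin{Def}
An automorphism $\alpha$ of a unital $C^*$-algebra $A$ is \emph{recurrent modulo inner automorphisms} if for every finite $F\subset A$ and every $\eps>0$, there are $n\geq1$ and a unitary $v\in A$ with $\|vav^*-\alpha^n(a)\|<\eps$ for all $a\in F$.
\end{Def}

Nearly approximately inner automorphisms (\cite[Definition 4.1]{H}) have this property. In that definition, the estimate is also required on $\alpha^k(F)$ for $|k|\leq7n$. The next theorem was proved for such automorphisms, under the Rokhlin property, in \cite[Theorem 4.6]{H}. The elements $c_{l,j}$ below are modeled on those in that proof.

\begin{Thm}
\label{Thm:crossed}
Let $A$ be separable and unital. If $\alpha\in\aut(A)$ has finite Rokhlin dimension and is recurrent modulo inner automorphisms, then $A\rtimes_\alpha\Z$ is $\Zh$-stable.
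\end{Thm}
\begin{proof}
Let $d$ be the Rokhlin dimension and $u$ the canonical unitary. Fix a finite set $F\subset A$, $\eps>0$, and an integer $L>\pi/(2\eps)$. There are unitaries $v_i\in A$ and integers $n_i\geq1$ such that $\mathrm{Ad}(v_i^*u^{n_i})\to\mathrm{id}$ on $A$. Take $w=(v_i^*u^{n_i})^{2L}$ and $n=2Ln_i$. If $i$ is large, the unitaries $w_k=u^kwu^{-k}\in Au^n$ satisfy
\[
\|[w_k,a]\|<\eps\qquad(a\in F,\ 0\leq k\leq2L).
\]
Choose Rokhlin towers $f_s^{(l)}\in A_\omega\cap A'\subset(A\rtimes_\alpha\Z)_\omega$ indexed by $s\in\Z/2n\Z$. If $x_s\in Au^n$ for all $s$, then $x_sx_t^*\in A$ commutes with the towers. Thus $c=\sum_s(f_s^{(l)})^{1/2}x_s$ satisfies
\begin{equation}
\label{eq:norm}
cc^*=\sum_sf_s^{(l)}x_sx_s^*,\qquad\|c\|\leq\max_s\|x_s\| .
\end{equation}

Let $\theta(s)=|\sin(\pi s/2L)|$, and let $\bar s\in\{0,\ldots,2L-1\}$ be the residue of $s$ modulo $2L$. For $0\leq l\leq d$ and $j\in\{0,L,n,n+L\}$, define
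\[
c_{l,j}=\sum_{s=0}^{n-1}\theta(s)\,(f_{s+j}^{(l)})^{1/2}\,w_{\bar s}.
\]
Conjugation by $w_k$ shifts each tower by $n$ levels, so $c_{l,j}^2=0$. By \eqref{eq:norm} and the identity $\theta(s)^2+\theta(s-L)^2=1$, we have $\sum_{l,j}c_{l,j}c_{l,j}^*=1$. Also by \eqref{eq:norm}, $\|[c_{l,j},a]\|<\eps$ for $a\in F$. Since $\theta(0)=\theta(n)=0$,
\[
uc_{l,j}u^*-c_{l,j}=\sum_{s=1}^n(f_{s+j}^{(l)})^{1/2}\bigl(\theta(s-1)w_{\overline{s-1}+1}-\theta(s)w_{\bar s}\bigr).
\]
In each term, either the two unitaries coincide or $\theta(s)=0$. Hence this element has norm at most $\pi/(2L)<\eps$.

A diagonal argument now gives $4(d+1)$ elements $c_i\in F(A\rtimes_\alpha\Z)$ with $c_i^2=0$ and $\sum_ic_ic_i^*=1$. So $F(A\rtimes_\alpha\Z)$ has no characters, and Theorem \ref{Thm:main}(3) applies with the trivial group.
\end{proof}

For actions of $\Z$, this also removes the commuting towers from \cite[Theorem 3.2]{H}.

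\begin{Cor}
Let $A$ be separable and unital, and let $\alpha\in\aut(A)$ have finite Rokhlin dimension. Then every dimension drop algebra $I_{m,m+1}$ maps unitally into $A\rtimes_\alpha\Z$.
\end{Cor}
\begin{proof}
By reindexing, Rokhlin towers can be chosen to commute with any given separable subset of $A_\omega$ (\cite[Remark 5.6]{SWZ}). Choose inductively, for each $j$, a system of $d+1$ towers of height $j!$ which commutes with the earlier systems. Let $C\subseteq A_\omega$ be the algebra they generate. Then $\alpha|_C$ has finite Rokhlin dimension, and $\alpha^{j!}\to\mathrm{id}$ on $C$. By Theorem \ref{Thm:crossed}, $C\rtimes\Z$ is $\Zh$-stable, and it maps unitally to $(A\rtimes_\alpha\Z)_\omega$. The conclusion follows since $I_{m,m+1}$ is semiprojective and embeds unitally in $\Zh$.
\end{proof}

A more specific problem was suggested in \cite[Question 1.7]{H} as a route to removing the commuting towers. Our arguments use several systems of towers at once, and leave it open.

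\begin{Question}
Let $A_{n,d}$ be the universal unital $C^*$-algebra generated by a single system of $d+1$ Rokhlin towers of height $n$, with the cyclic shift. For each $d$, does a prime dimension drop algebra map unitally into $A_{n,d}\rtimes\Z$ for some $n$?
\end{Question}

\end{document}
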